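\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vF}{\vc{F}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vPhi}{\boldsymbol{\Phi}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tT}{\mathbb{T}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dS}{\,{\rm d}S}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intO}[1]{\int_{\Omega} #1\dx}
\newcommand{\intB}[1]{\int_{\partial\Omega} #1\dS}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
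\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Weak solutions to the system describing steady flow of a compressible reactive mixture for every $\gamma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady flow of a heat conducting, chemically reacting gaseous mixture in a bounded three-dimensional domain with the no-slip condition. Piasecki and Pokorn\'y (2017) constructed weak solutions for adiabatic exponents $\gamma>\frac43$. We construct them for every $\gamma>1$, provided the growth exponent of the heat conductivity satisfies $m>\max\{1,\frac{8\gamma}{17\gamma-15}\}$. In particular, $m\geq4$ suffices for all $\gamma>1$. We also obtain variational entropy solutions for every $\gamma\geq1$, the endpoint included, under a condition which holds whenever $m>\frac43$. The proof rests on capacity estimates of the kinetic energy up to the boundary and on a pressure estimate obtained from the Monge--Amp\`ere equation.
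\end{abstract}

\section{Introduction}

In flames, in chemical reactors and in the atmosphere, the components of a gas diffuse through one another and react while they are carried by the flow. Continuum thermodynamics describes this by coupling the compressible Navier--Stokes--Fourier system with a balance law for each species, see \cite{Gi}. This paper concerns steady states of such a model for data of arbitrary size. The model is the one treated by Giovangigli, Pokorn\'y and Zatorska \cite{GPZ} and by Piasecki and Pokorn\'y \cite{PP}. Our main aim is to remove the restriction $\gamma>\frac43$ under which weak solutions were found in \cite{PP}.

Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$. For $n$ species with unit molar masses, the density $\vr$, the velocity $\vu$, the temperature $\vt$ and the mass fractions $\vec Y=(Y_1,\dots,Y_n)$ satisfy
\begin{equation}\label{sys}
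\begin{gathered}
\Div(\vr\vu)=0,\\
\Div(\vr\vu\otimes\vu)-\Div\tS+\nabla\pi=\vr\vc f,\\
\Div\big((\tfrac12\vr|\vu|^2+\vr e+\pi)\vu-\tS\vu+\vc Q\big)=\vr\vc f\cdot\vu,\\
\Div(\vr Y_k\vu)+\Div\vF_k=\omega_k,\qquad k=1,\dots,n.
\end{gathered}
\end{equation}
The vector $\vec Y$ takes values in the simplex $\mathcal Y=\{Y_k\geq0,\ \sum_kY_k=1\}$. The boundary conditions and the total mass are
\begin{equation}\label{bc}
\vu=\vc 0,\quad \vF_k\cdot\vc n=0,\quad \vc Q\cdot\vc n=L(\vt-\vt_0)\quad\text{on }\partial\Omega,\qquad \intO{\vr}=M.
\end{equation}
Here $L$ and $M$ are positive constants, $\vc f\in L^\infty(\Omega)$, and $\vt_0\in L^\infty(\partial\Omega)$ is bounded below by a positive constant. The viscous stress is
$$
\tS=\mu(\vt)\Big[\nabla\vu+(\nabla\vu)^t-\frac23\Div\vu\,\tI\Big]+\nu(\vt)\Div\vu\,\tI,
$$
with Lipschitz continuous viscosities such that, for some positive constants,
\begin{equation}\label{visc}
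\underline\mu(1+\vt)\leq\mu(\vt)\leq\Ov\mu(1+\vt),\qquad 0\leq\nu(\vt)\leq\Ov\nu(1+\vt).
\end{equation}

\subsection{Thermodynamic relations}

The pressure and the internal energy each have a cold and a molecular part:
$$
\pi=\vr^\gamma+\vr\vt,\qquad e=e_c(\vr)+\vt\sum_{k=1}^nc_{vk}Y_k,\qquad
e_c(\vr)=\begin{cases}\frac{\vr^{\gamma-1}}{\gamma-1},&\gamma>1,\\ \log\vr,&\gamma=1.\end{cases}
$$
The specific heats $c_{vk}$ are positive constants, and $c_{pk}=c_{vk}+1$. The specific entropy is
$$
s=\sum_{k=1}^nY_k\big(c_{vk}\log\vt-\log\vr-\log Y_k\big).
$$

\subsection{The form of transport fluxes}

\noindent{\bf Heat flux.} We take $\vc Q=-\kappa(\vt)\nabla\vt+\vt\sum_kc_{pk}\vF_k$, where $\kappa$ is continuous and
\begin{equation}\label{kap}
\underline\kappa(1+\vt^m)\leq\kappa(\vt)\leq\Ov\kappa(1+\vt^m),\qquad m,\underline\kappa,\Ov\kappa>0.
\end{equation}

\noindent{\bf Diffusion flux.} We take $\vF_k=-\sum_lY_kD_{kl}(\vt,\vec Y)\nabla Y_l$. The hypotheses on $\mathbb D=(D_{kl})$ are those of \cite{PP}, with the growth and coercivity conditions in the precise form given in \cite{PP2}. For positive $\vec Y$ the matrix $\mathbb D$ is differentiable, homogeneous in $\vec Y$, symmetric and positive semidefinite, and its kernel is $\R\vec Y$. In particular $\sum_k\vF_k=\vc0$. The coefficients $C_{kl}=Y_kD_{kl}$ are continuous on $(0,\infty)\times\mathcal Y$, and for some $a\geq0$ and $c>0$
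\begin{equation}\label{diff}
|C_{kl}|\leq C(1+\vt^a),\qquad \sum_{k,l}D_{kl}x_kx_l\geq c\sum_k\frac{x_k^2}{Y_k}\quad\text{if }\sum_kx_k=0.
\end{equation}

\subsection{Entropy production rate}

The rates $\omega_k(\vr,\vt,\vec Y)$ are bounded $C^1$ functions with $\sum_k\omega_k=0$ and $\omega_k\geq-CY_k^{r_0}$ for some $r_0>0$. We assume that
$$
\mathcal R:=-\sum_{k=1}^n\omega_k\big(c_{pk}-c_{vk}\log\vt+\log Y_k\big)\geq0.
$$
At $Y_k=0$ the product $-\omega_k\log Y_k$ means $0$ if $\omega_k=0$ and $+\infty$ otherwise. It is then lower semicontinuous and bounded below. We further put
$$
\mathcal D=\sum_{k,l}D_{kl}\nabla Y_k\cdot\nabla Y_l=\sum_{k:\,Y_k>0}\ \sum_l\frac{C_{kl}}{Y_k}\nabla Y_k\cdot\nabla Y_l.
$$
The second expression defines $\mathcal D$ where some $Y_k$ vanish; recall that $\nabla Y_k=\vc0$ a.e.\ on $\{Y_k=0\}$. From \eqref{diff} and the Cauchy--Schwarz inequality for the form $\mathbb D$ we get
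\begin{equation}\label{FD}
|\nabla\vec Y|^2\leq C\mathcal D,\qquad |\vF_k|^2\leq CY_k(1+\vt^a)\mathcal D.
\end{equation}
The entropy production rate, the entropy flux and the total energy flux are
\begin{align*}
\Sigma&=\frac{\tS:\nabla\vu}{\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2}+\mathcal D+\mathcal R,\\
\vc J&=\vr s\vu-\kappa\frac{\nabla\vt}{\vt}+\sum_{k=1}^n(c_{vk}\log\vt-\log Y_k)\vF_k,\\
\vc W&=\Big(\frac12\vr|\vu|^2+\vr e+\pi\Big)\vu-\tS\vu+\vc Q.
\end{align*}
All four terms of $\Sigma$ are non-negative, and smooth solutions satisfy $\Div\vc J=\Sigma$.

\section{Weak and variational entropy solutions. Main result}

We call $(\vr,\vu,\vt,\vec Y)$ \emph{admissible} if
\begin{itemize}
\item $\vr\geq0$, $\intO{\vr}=M$, and $\vr^\gamma$, $\vr\vt$, $\vr|\vu|^2\in L^r(\Omega)$ for some $r>1$;
\item $\vu\in W^{1,2}_0(\Omega)$ and $\vec Y\in W^{1,2}(\Omega;\mathcal Y)$;
\item $\vt>0$ a.e., and $\log\vt$, $\vt^{m/2}\in W^{1,2}(\Omega)$.
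\end{itemize}
Whenever an integral relation is said to hold, all its terms are required to be integrable.

\begin{df}
An admissible quadruple is a \emph{weak solution} to \eqref{sys}--\eqref{bc} if
\begin{gather}
\intO{\vr\vu\cdot\nabla\psi}=0,\label{cont}\\
\intO{(\vr\vu\otimes\vu+\pi\tI-\tS):\nabla\vphi}+\intO{\vr\vc f\cdot\vphi}=0,\label{mom}\\
\intO{(Y_k\vr\vu+\vF_k)\cdot\nabla\psi}+\intO{\omega_k\psi}=0,\qquad k=1,\dots,n,\label{spec}\\
\intO{\vc W\cdot\nabla\psi}+\intO{\vr\vc f\cdot\vu\,\psi}=\intB{L(\vt-\vt_0)\psi}\label{ene}
\end{gather}
for all $\psi\in C^\infty(\Ov\Omega)$ and $\vphi\in C_0^\infty(\Omega)$.
\end{df}

\begin{df}
An admissible quadruple is a \emph{variational entropy solution} to \eqref{sys}--\eqref{bc} if it satisfies \eqref{cont}--\eqref{spec}, the inequality
\begin{equation}\label{ent}
\intO{\Sigma\psi}+\intO{\vc J\cdot\nabla\psi}\leq\intB{L\Big(1-\frac{\vt_0}{\vt}\Big)\psi}
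\end{equation}
for all non-negative $\psi\in C^\infty(\Ov\Omega)$, and the global balance
\begin{equation}\label{glob}
\intB{L(\vt-\vt_0)}=\intO{\vr\vc f\cdot\vu}.
\end{equation}
\end{df}

The integral relations and their test functions are those of \cite{PP}. The definitions in \cite{PP} also list auxiliary bounds, such as $\vr^\gamma,\vr|\vu|^2\in L^{6/5}(\Omega)$, which make the fluxes integrable through H\"older's inequality. As in \cite{GP}, we require the integrability itself, and we do not claim those auxiliary bounds.

We say that $(\vr,\vu)$ is a \emph{renormalized solution} to the continuity equation if, after extension by zero,
\begin{equation}\label{ren}
\Div(\Gamma(\vr)\vu)+\big(\vr\Gamma'(\vr)-\Gamma(\vr)\big)\Div\vu=0
\end{equation}
in the sense of distributions in $\R^3$, for every $\Gamma\in C^1([0,\infty))$ which is constant for large arguments. Finally, let
$$
m_1(\gamma)=\max\Big\{\frac23,\ \frac{6}{8\gamma-3},\ \frac{4\gamma}{12\gamma-9}\Big\},\qquad
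m_2(\gamma)=\max\Big\{1,\ \frac{8\gamma}{17\gamma-15}\Big\}.
$$

\begin{thm}\label{main}
Let the assumptions of Section 1 hold.
\begin{itemize}
\item[(i)] If $\gamma\geq1$, $m>m_1(\gamma)$ and $a<3m$, then there is a variational entropy solution, and $(\vr,\vu)$ is a renormalized solution to the continuity equation.
\item[(ii)] If in addition $m>1$ and $a<3m-2$, this solution can be chosen so that $\vc W\in L^1_{\rm loc}(\Omega)$ and \eqref{ene} holds for all $\psi\in C_0^\infty(\Omega)$.
\item[(iii)] If $\gamma>1$, $m>m_2(\gamma)$ and $a<3m-2$, then there is a solution as in (i) which is also a weak solution.
\end{itemize}
\end{thm}

Note that $m_1(\gamma)\leq\frac43$ for all $\gamma\geq1$ and $m_2(\gamma)<4$ for all $\gamma>1$. For comparison, \cite[Theorem 1]{PP} gives variational entropy solutions for
$$
\gamma>1,\qquad m>\max\Big\{\frac23,\frac{2}{3(\gamma-1)}\Big\},\qquad a<\frac{3m}2,
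$$
and weak solutions if moreover
$$
\gamma>\frac43,\qquad m>\max\Big\{1,\frac{2\gamma}{3(3\gamma-4)}\Big\},\qquad a<\frac{3m-2}2.
$$
Both ranges are strictly contained in ours. For instance, at $\gamma=\frac75$ the threshold for $m$ drops from $\frac53$ to $\frac{30}{41}$ for variational entropy solutions, and from $\frac{14}3$ to $\frac{14}{11}$ for weak solutions.

\begin{rmk}
The entropy estimate places $\tS$ in some $L^r$, $r>1$, when $m>\frac23$, and does the same for $\tS\vu$ when $m>1$. These are also the thresholds found in \cite{GP} for a fluid with bounded density and viscosities as in \eqref{visc}. One would like to reach them for all $\gamma\geq1$. Theorem \ref{main} reaches the first for $\gamma\geq\frac32$ and the second for $\gamma\geq\frac53$; in the interior of $\Omega$ it reaches the second for $\gamma\geq\frac98$. We do not know whether $m_1$ and $m_2$ are optimal for smaller $\gamma$. For $\gamma=1$ we do not obtain \eqref{ene} up to the boundary.
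\end{rmk}

The large data theory of steady compressible flow goes back to Lions \cite{Li}. In the barotropic case, potential estimates of the pressure led to $\gamma>\frac43$ in \cite{FSW}. Potential estimates of the kinetic energy then gave all $\gamma>1$ for periodic \cite{JZ}, slip \cite{JN} and no-slip \cite{PW} boundary conditions. For a single heat conducting fluid with the no-slip condition, weak solutions for $\gamma>\frac43$ are due to Novotn\'y and Pokorn\'y \cite{NP}; see also \cite{Zh}, and \cite{KPPS,GP} for recent work on other constitutive laws. With slip at the boundary, weak solutions are known for $\gamma>\frac54$, both for one fluid \cite{JNP} and for the present mixture \cite{PP2}. A different model of mixtures is treated in \cite{BJPZ}. We know of no earlier result for the three-dimensional heat conducting problem which gives the total energy balance for all $\gamma>1$, or which admits $\gamma=1$.

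Our proof has three ingredients. First, we estimate $\vr|\vu|^3$ and $\pi|\vu|$ directly, on each level set of the velocity, by means of its capacity. This develops the potential estimates quoted above. Near the wall we use a variant of the boundary test function of \cite{NP,PP}, centred at many points at once. Second, we obtain higher integrability of the pressure from a monotone test function with bounded gradient. The use of the Monge--Amp\`ere equation for positive tensors is due to Serre \cite{Se}. Test functions of this kind with a capped Hessian were recently constructed, by optimal transport, by Hong, Peng and Zhu \cite{HPZ} for the evolutionary barotropic system. Lemma \ref{MA} is a variant of their device with a different proof. Third, we adapt the compactness method of Lions and Feireisl \cite{Li,Fe} to an $L^2$ bound of the density oscillations. The pressure $\vr^\gamma+\vr\vt$ supplies this bound without any relation between $\gamma$ and $m$.

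\section{Approximation}

We start from the last level of the approximation in \cite{PP}. For $0<\delta<1$ put $\gamma_\delta=\gamma$ if $\gamma>1$, and $\gamma_\delta=1+\delta$ if $\gamma=1$. Let
$$
\pi_\delta=\vr^{\gamma_\delta}+\vr\vt+\delta\vr^\beta+\delta\vr^2,\qquad \kappa_\delta=\kappa+\delta\vt^B+\delta\vt^{-1}.
$$
Let $\Sigma_\delta$, $\vc J_\delta$ and $\vc W_\delta$ be obtained from $\Sigma$, $\vc J$ and $\vc W$ by replacing $\gamma,\kappa$ with $\gamma_\delta,\kappa_\delta$. To $\vc W_\delta$ we also add the term $\delta(\frac{\beta}{\beta-1}\vr^\beta+2\vr^2)\vu$.

\begin{prop}[{\cite[Sections 3 and 4]{PP}}]\label{approx}
Let $B$ and then $\beta$ be fixed large enough. For every sufficiently small $\delta>0$ there are $\vr\in L^{5\beta/3}(\Omega)$ with $\vr\geq0$ and $\intO\vr=M$, $\vu\in W^{1,2}_0(\Omega)$, $\vt>0$ with $\vt^{B/2},\log\vt\in W^{1,2}(\Omega)$, and $\vec Y\in W^{1,2}(\Omega;\mathcal Y)$, with the following properties. They satisfy \eqref{cont}, \eqref{spec}, and \eqref{mom} with $\pi_\delta$ in place of $\pi$. Moreover,
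\begin{equation}\label{ened}
\intO{\vc W_\delta\cdot\nabla\psi}+\intO{\Big(\vr\vc f\cdot\vu+\frac\delta\vt\Big)\psi}=\intB{(L+\delta\vt^{B-1})(\vt-\vt_0)\psi}
\end{equation}
for all $\psi\in C^\infty(\Ov\Omega)$, and, if $\psi\geq0$,
\begin{equation}\label{entd}
\intO{\Big(\Sigma_\delta+\frac{\delta}{\vt^2}\Big)\psi}+\intO{\vc J_\delta\cdot\nabla\psi}\leq\intB{(L+\delta\vt^{B-1})\Big(1-\frac{\vt_0}\vt\Big)\psi}.
\end{equation}
\end{prop}

This is the system reached at the end of Section 4 of \cite{PP}, whose construction builds on \cite{GPZ}. We apply it with the exponent $\gamma_\delta>1$, and write the viscous terms with the signs dictated by \eqref{sys}. The restrictions on $m$ and $a$ in the main theorem of \cite{PP} enter only in the passage $\delta\to0$, which we carry out anew. We may assume $B>3m+2$ and $\beta\geq2B+4$. Since $\vr\in L^2(\Omega)$, the approximate solutions satisfy \eqref{ren}; see \cite{DL,NS}.

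\section{Estimates independent of $\delta$}\label{s4}

In this section $(\vr,\vu,\vt,\vec Y)$ is a solution from Proposition \ref{approx}, and $m>\frac23$. The symbol $\lesssim$ denotes an inequality up to a constant which is independent of $\delta$ and of all scales, levels and sets introduced below.

\subsection{Estimates from the entropy inequality}

Put
$$
\mathcal E=\intO{\Big(\Sigma_\delta+\frac\delta{\vt^2}\Big)}+\intB{\frac1\vt},\qquad \Theta=1+\intB{\vt}.
$$

\begin{lem}\label{basic}
We have $\mathcal E\lesssim1$ and
\begin{equation}\label{Theta}
\Theta+\delta\intB{\vt^B}\lesssim1+\intO{\vr|\vu|}.
\end{equation}
Consequently,
\begin{equation}\label{H1}
\|\vu\|_{1,2}+\|\vec Y\|_{1,2}+\|\nabla\log\vt\|_2\lesssim1,\qquad \|(1+\vt)^{m/2}\|_{1,2}\lesssim\Theta^{m/2}.
\end{equation}
\end{lem}

\begin{proof}
By Korn's inequality, \eqref{visc}, \eqref{kap} and \eqref{FD}, $\mathcal E$ controls the squares of $\|\vu\|_{1,2}$, $\|\nabla\vec Y\|_2$, $\|\nabla\log\vt\|_2$ and $\|\nabla(1+\vt)^{m/2}\|_2$. Since $\vt\lesssim\Theta$ on at least half of $\partial\Omega$, Poincar\'e's inequality gives
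$$
\|(1+\vt)^{m/2}\|_{1,2}\lesssim\mathcal E^{1/2}+\Theta^{m/2}.
$$
Let $\Lambda=1+\intO{\vr|\vu|}$. Take $\psi=1$ in \eqref{entd} and \eqref{ened}, and use $\delta\vt^{B-1}\leq\delta^{1/B}(1+\delta\vt^B)$ and $\delta\intO{\vt^{-1}}\lesssim\mathcal E^{1/2}$. This gives
$$
\mathcal E\lesssim1+\delta^{1/B}\,\delta\intB{\vt^B},\qquad \Theta+\delta\intB{\vt^B}\lesssim\Lambda+\mathcal E^{1/2}.
$$
Hence $\mathcal E\lesssim1+\delta^{1/B}\Lambda$, and \eqref{Theta} follows.

It remains to show $\Lambda\lesssim\delta^{-1/B}$. Let $R=1+\|\vr\|_{\beta+1}$. From $\|\vu\|_{1,2}^2\lesssim\Lambda\lesssim R(1+\|\vu\|_{1,2})$ we get $\|\vu\|_{1,2}\lesssim R$ and $\Lambda\lesssim R^2$. Then $\|\vt\|_{3m}\lesssim\Theta+\mathcal E^{1/m}\lesssim R^3$. Test the momentum equation by the Bogovskii solution of $\Div\vphi=\vr-M/|\Omega|$, for which $\|\vphi\|_{1,\beta+1}\lesssim R$; see \cite{NS}. We have
$$
\pi_\delta\,(\vr-M/|\Omega|)\geq\tfrac\delta2\vr^{\beta+1}-C(1+\vt).
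$$
For $\beta$ large, H\"older's inequality bounds the viscous, convective and force terms by $CR^5$. Thus $\delta R^{\beta+1}\lesssim R^5$, and $\Lambda\lesssim\delta^{-2/(\beta-4)}\leq\delta^{-1/B}$.
\end{proof}

\subsection{Choice of the exponents}

\begin{lem}\label{expo}
Let $\gamma\geq1$ and $m>m_1(\gamma)$. There are numbers $b,\zeta,\sigma,\xi$ such that, with $\alpha:=\zeta+2-2b$,
\begin{gather*}
\tfrac12<b<1,\qquad 0<\zeta<\sigma<\sigma_0:=\min\{\tfrac12,\tfrac32-\tfrac1m\},\\
\alpha<1,\qquad \alpha<\alpha_0:=\min\{\tfrac32-\tfrac1m,\ \tfrac12+b(1-\tfrac1m)\},\\
c_1:=2\gamma-3b-(\gamma-1)\zeta>0,\qquad 2\alpha\leq\xi<\min\{2,3-\tfrac2m\}.
\end{gather*}
If $m>1$, we can take $\xi>1$. If $\gamma>1$ and $m>m_2(\gamma)$, all this can be achieved together with $\zeta>\frac b2$.
\end{lem}

\begin{proof}
Let $b_*=\min\{1,\frac{2\gamma}3\}$. Take $b$ slightly below $b_*$, and then $\zeta>0$ so small that $c_1>0$. Then $\alpha$ is close to $2-2b_*<1$. The inequalities
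$$
2-2b_*<\tfrac32-\tfrac1m,\qquad 2-2b_*<\tfrac12+b_*(1-\tfrac1m)
$$
both read $m>\frac23$ if $\gamma\geq\frac32$. For $\gamma<\frac32$ they read $m>\frac6{8\gamma-3}$ and $m>\frac{4\gamma}{12\gamma-9}$. So $\alpha<\alpha_0$.

For the last assertion let $b_*=\min\{1,\frac{4\gamma}{\gamma+5}\}$, which exceeds $\frac23$. Take $b$ slightly below $b_*$, and then $\zeta$ slightly above $\frac b2$. Then $c_1>0$, $\zeta<\frac12=\sigma_0$, and $\alpha$ is close to $2-\frac32b_*<1$. Since $m>1$, we have $\alpha_0=\frac12+b(1-\frac1m)$. The inequality $2-\frac32b_*<\frac12+b_*(1-\frac1m)$ is equivalent to $m>m_2(\gamma)$.

In both cases the intervals allowed for $\sigma$ and $\xi$ are non-empty.
\end{proof}

We fix these numbers, and define $q$ by $q'=6/\xi>3$, where $\frac1q+\frac1{q'}=1$. As $\frac1q>\frac12+\frac1{3m}$, estimate \eqref{H1} yields
\begin{equation}\label{Sq}
\|\tS\|_q\lesssim\Theta.
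\end{equation}
From $3b<2\gamma$ we get $\alpha>\frac23(3-2\gamma)$. Since $\frac\xi2(\gamma+1)\geq2\alpha>0$, it follows that
\begin{equation}\label{xi}
\tfrac\xi2(\gamma+1)>3-2\gamma.
\end{equation}

\subsection{Local pressure estimates}

Fix $d\in C^2(\Ov\Omega)$, $d\leq1$, comparable to $\dist(\cdot,\partial\Omega)$ and equal to it on a tubular neighbourhood $\{d<h_0\}$ of the boundary. Let
$$
p=1+\pi_\delta,\qquad \tT=\vr\vu\otimes\vu+p\,\tI,\qquad \Pi=p+\vr|\vu|^2,\qquad N=p+\vr(\vu\cdot\nabla d)^2.
$$
Then $p\geq\max\{\vr,\vr^\gamma\}$. The tensor $\tT$ is positive definite, and $\Pi$ is its largest eigenvalue. By approximation, the momentum equation gives
\begin{equation}\label{T}
\intO{\tT:\nabla\vphi}=\intO{\tS:\nabla\vphi}-\intO{\vr\vc f\cdot\vphi}
\end{equation}
for every Lipschitz $\vphi$ vanishing on $\partial\Omega$. All estimates will be linear in the quantity
$$
X=\Theta+\intO{p}+\intO{d^{-\zeta}\vr|\vu|^2}.
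$$
It is finite for each $\delta$, because $\vr|\vu|^2\in L^2(\Omega)$ and $\zeta<\frac12$.

\begin{lem}\label{stress}
Let $0<H\leq1$, and let $A\subset\Omega$ consist of $j\geq1$ points. Then
$$
\int_{\{d<H\}}|\tS|\dx\lesssim\Theta H^{\sigma_0},\qquad \int_{\{d<H,\ \dist(\cdot,A)<H^b\}}|\tS|\dx\lesssim\Theta j^{1/2}H^{\alpha_0}.
$$
\end{lem}

\begin{proof}
By \eqref{Sq} we may assume $H<h_0$. Since $\|\nabla\vu\|_2\lesssim1$, it suffices to estimate the $L^2$ norm of $1+\vt$ on these sets. By \eqref{H1} and the trace theorem, the norm of $1+\vt$ in $L^{2m}(\{d=t\})$ is at most $C\Theta$, uniformly in $t<h_0$.

If $m\leq1$, then $\alpha_0=\sigma_0=\frac32-\frac1m$. Interpolation between $L^{2m}$ and $L^{3m}$ gives
$$
\int_{\{d<H\}}(1+\vt)^2\dx\lesssim\Theta^2H^{3-2/m},
$$
which proves both claims. If $m>1$, the same integral is at most $C\Theta^2H$. A ball of radius $H^b$ meets $\{d=t\}$ in a set of area at most $CH^{2b}$. By H\"older's inequality on these surfaces, the part of the integral over one such ball is at most $C\Theta^2H^{1+2b(1-1/m)}$. We sum over the $j$ balls.
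\end{proof}

\begin{lem}\label{normal}
Let $A\subset\Omega$ consist of $j\geq1$ points, and let $w_A=d+\dist(\cdot,A)^{1/b}$. Then
\begin{gather}
\intO{d^{-\sigma}(N+|\tS|)}+\intO{d^{-\zeta}\Pi}\lesssim X,\label{N1}\\
\intO{w_A^{-\alpha}(N+|\tS|)}\lesssim j^{1/2}X.\label{N2}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{stress} and summation over dyadic $H$ give the bounds for $\tS$, since $\sigma<\sigma_0$ and $\alpha<\alpha_0$. Note also that $N=\tT\nabla d\cdot\nabla d$ on $\{d<h_0\}$, while on the rest of $\Omega$ the weights are bounded and $N\lesssim\Pi$.

For $0<\ep<1$ take $\vphi=d(d+\ep)^{-\sigma}\nabla d$ in \eqref{T}. We have $|\vphi|\lesssim1$, $|\nabla\vphi|\lesssim d^{-\sigma}$, and
$$
\tT:\nabla\vphi\geq(1-\sigma)(d+\ep)^{-\sigma}\,\tT\nabla d\cdot\nabla d-C\Pi.
$$
Letting $\ep\to0$ we obtain the first bound in \eqref{N1}. The second follows from it and from the definition of $X$, as $\zeta<\sigma$.

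Next let $w=w_A+\ep$ and $\vphi=d\,w^{-\alpha}\nabla d$. Then $\nabla w=\nabla d+\vc z$ with $|\vc z|\lesssim w^{1-b}$. Hence $|\vphi|\lesssim1$ and $|\nabla\vphi|\lesssim w_A^{-\alpha}$. By the Cauchy--Schwarz inequality for the form $\tT$,
\begin{align*}
\tT:\nabla\vphi&\geq(1-\alpha)w^{-\alpha}\,\tT\nabla d\cdot\nabla d-\alpha d\,w^{-\alpha-1}|\tT\nabla d\cdot\vc z|-C\Pi\\
&\geq\frac{1-\alpha}2w^{-\alpha}\,\tT\nabla d\cdot\nabla d-Cd^2w^{-\alpha-2b}\,\Pi-C\Pi.
\end{align*}
Here $d^2w^{-\alpha-2b}\leq d^{2-\alpha-2b}=d^{-\zeta}$. Thus \eqref{T} and \eqref{N1} give \eqref{N2} as $\ep\to0$.
\end{proof}

We now construct a test function which detects the pressure on an arbitrary small set.

\begin{lem}\label{MA}
Let $K\subset\Omega$ be compact with $|K|>0$. There is $\vPhi\in C^\infty(\Ov\Omega;\R^3)$ with symmetric gradient such that
$$
0\leq\nabla\vPhi\leq\tI,\qquad \Div\vPhi\geq\tfrac12\ \text{ on }K,\qquad \|\vPhi\|_\infty+\intO{\Div\vPhi}\lesssim|K|^{1/3}.
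$$
\end{lem}

\begin{proof}
Let $\Ov\Omega\subset B_R$, a ball centred at the origin. We may assume that $|K|$ is small, since otherwise $\vPhi(x)=x$ will do. Choose $g\in C^\infty(\R^3)$ with $0<g\leq2$, $g\geq1$ on $K$, and $\int_{\R^3}g\dx\leq2|K|$. Consider the problem
$$
\det\nabla^2\Psi(y)=g\big(y+\nabla\Psi(y)\big)\quad\text{in }B_{3R},\qquad \Psi=0\quad\text{on }\partial B_{3R}.
$$
We use the following result \cite[Theorem 7.1]{CNS}. Let the right-hand side of the Monge--Amp\`ere equation be a smooth positive function of $(y,\Psi,\nabla\Psi)$. Then the Dirichlet problem in a ball has a smooth strictly convex solution, provided it has a convex $C^2$ subsolution with the same boundary values. In our case $|y|^2-9R^2$ is such a subsolution.

The map $G(y)=y+\nabla\Psi(y)$ is injective, and its Jacobian is at least $1$. Therefore
$$
|\nabla\Psi(B_{3R})|=\int_{B_{3R}}g(G(y))\,{\rm d}y\leq\int_{\R^3}g\dx\leq2|K|.
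$$
Aleksandrov's maximum principle \cite{Gu} gives $\sup|\Psi|\lesssim|K|^{1/3}$. By convexity, $|\nabla\Psi|\lesssim|K|^{1/3}$ on $\Ov{B_{2R}}$. For $|K|$ small this bound is less than $R$. Then Brouwer's theorem, applied to $y\mapsto x-\nabla\Psi(y)$, shows that every $x\in\Ov{B_R}$ equals $G(y)$ for some $y\in\Ov{B_{2R}}$.

Put $\vPhi(x)=x-G^{-1}(x)=\nabla\Psi(y)$. Then $|\vPhi|\lesssim|K|^{1/3}$ on $\Ov{B_R}$, and
$$
\nabla\vPhi(x)=\tI-\big(\tI+\nabla^2\Psi(y)\big)^{-1}.
$$
This matrix is symmetric, with eigenvalues in $(0,1)$. If $x\in K$, then $\det\nabla^2\Psi(y)\geq1$, so $\nabla^2\Psi(y)$ has an eigenvalue not less than $1$. Hence $\Div\vPhi(x)\geq\frac12$. The bound on the integral follows from the divergence theorem in $B_R$.
\end{proof}

\begin{lem}\label{press}
There is $c_0\in(0,1)$ such that, for every measurable $Z\subset\Omega$,
\begin{equation}\label{pZ}
\int_Zp\dx\lesssim X|Z|^{c_0}.
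\end{equation}
\end{lem}

\begin{proof}
We may assume that $Z$ is compact and $0<|Z|<1$. Take $\vPhi$ from Lemma \ref{MA} with $K=Z$, and use $\vphi=\min\{d/h,1\}\vPhi$ in \eqref{T}, where $0<h<1$. We have $\tT:\nabla\vPhi\geq p\Div\vPhi\geq0$ and $|\nabla\vPhi|^{q'}\lesssim\Div\vPhi$. With \eqref{Sq} this gives
$$
\int_{Z\cap\{d\geq h\}}p\dx\lesssim X\big(h^{-1}|Z|^{1/3}+|Z|^{1/(3q')}\big).
$$
By \eqref{N1}, the integral of $p$ over $\{d<h\}$ is at most $CXh^\sigma$. Choose $h=|Z|^{1/6}$.
\end{proof}

\subsection{Estimates of the kinetic energy}

Let
$$
v=1+|\vu|+\max\{-\log\vt,0\}.
$$
The last term is included for the sake of the entropy flux. By Lemma \ref{basic}, $\intB{e^v}\lesssim1$ and $\|v\|_{1,2}\lesssim1$. We extend $v$ to a function bounded in $W^{1,2}(\R^3)$ and use its quasi-continuous representative.

For $h\in\{\frac12,\frac14,\dots\}$ put
$$
\Omega_h=\{h<d\leq2h\},\qquad \Omega_h^*=\{h/2<d<4h\},\qquad \ell=h^b\geq h.
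$$
Consider those cubes $Q$ of a grid of side $\ell$ which meet $\Omega_h$. Let $Q^*$ be the concentric cube of side $3\ell$, and set
$$
F_Q=\int_{Q^*\cap\Omega_h^*}\Big(\frac\Pi\ell+\frac{\ell}{h^2}(N+|\tS|)\Big)\dx.
$$

We use the following facts on Newtonian capacity; see \cite{La,AH}. A compact set $K$ carries a non-negative measure $\mathfrak m$ of mass $\Capa K$ whose potential $V=\mathfrak m*|x|^{-1}$ satisfies $V\leq1$ in $\R^3$, $V=1$ a.e.\ on $K$, and $\|\nabla V\|_2^2\leq C\Capa K$. Conversely, $\Capa K\leq C\|\nabla w\|_2^2$ for every quasi-continuous $w\in W^{1,2}(\R^3)$ with $w\geq1$ quasi-everywhere on $K$. Since $|\{V>t\}|\leq C(\Capa K/t)^3$ and $q'>3$, we also have
\begin{equation}\label{Vq}
\int_{\R^3}V^{q'}\dx\lesssim(\Capa K)^3.
\end{equation}

\begin{lem}\label{cube}
Let $K\subset Q\cap\Omega_h$ be compact, let $V$ be as above, and let $t,\ep\in(0,1)$. There is $K'\subset K$ with $|K'|\lesssim t^2\Capa K$ such that
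$$
\int_{K\setminus K'}\Pi\dx\leq C_\ep t^{-\ep}\Big(F_Q\Capa K+\int_{Q^*\cap\Omega_h^*}|\tS|V\dx\Big).
$$
\end{lem}

\begin{proof}
Put $g(x)=(|x|^2+t^2)^{(\ep-1)/2}$ and $\vPhi=\mathfrak m*(xg)$. The gradient of $xg(x)$ is symmetric and lies between $\ep g\tI$ and $g\tI$. Hence, in $\Omega$,
$$
|\vPhi|\lesssim\Capa K,\qquad |\nabla\vPhi|\lesssim V,\qquad \tT:\nabla\vPhi\geq\ep t^\ep\,\Pi\ \mathfrak m*(|x|^2+t^2)^{-1/2}\geq c\,\ep t^\ep\,\Pi V_t,
$$
where $V_t(x)$ is the mean value of $V$ over $B_t(x)$. Let $K'=K\cap\{V_t<\frac12\}$. Then
$$
|K'|\leq4\|V-V_t\|_2^2\lesssim t^2\|\nabla V\|_2^2\lesssim t^2\Capa K.
$$

Take $\vphi=\eta\vPhi$ in \eqref{T}, with $\eta=\eta_1(d/h)\eta_Q$. Here $\eta_1$ is a cut-off equal to $1$ on $[1,2]$ and supported in $(\frac12,4)$. The cut-off $\eta_Q$ equals $1$ on $Q$, is supported in $Q^*$, and satisfies $|\nabla\eta_Q|\lesssim\ell^{-1}$. Since $|\tT\nabla d|\lesssim(\Pi N)^{1/2}$, we have
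$$
|\tT\nabla\eta|+|\tS||\nabla\eta|+\vr|\vc f|\eta\lesssim\frac{(\Pi N)^{1/2}}h+\frac\Pi\ell+\frac{|\tS|}h\lesssim\frac\Pi\ell+\frac\ell{h^2}(N+|\tS|).
$$
So the terms which contain $\vPhi$ undifferentiated are at most $CF_Q\Capa K$, and the claim follows.
\end{proof}

The next lemma is the central estimate. Where $F_Q$ is small we use Lemma \ref{cube}. The cubes with large $F_Q$ are few, so they carry little pressure and therefore little mass.

\begin{lem}\label{level}
There is $c>0$ with the following property. Let $h\in\{\frac12,\frac14,\dots\}$, $\lambda\in\{1,2,4,\dots\}$ and $Z=\Omega_h\cap\{\lambda\leq v<2\lambda\}$. Then, for every $\ep>0$,
\begin{align}
\int_Z\Pi\dx&\leq C_\ep(\lambda/h)^\ep X\big(h^{\zeta-b}\lambda^{-2}+\min\{h^\sigma,\lambda^{-\xi}\}\big),\label{La}\\
\int_Z\Pi\dx&\leq C_\ep(\lambda/h)^\ep X\,h^{\zeta+c},\label{Lb}\\
\int_Z\vr|\vu|v\dx&\leq C_\ep(\lambda/h)^\ep X\,(h/\lambda)^c.\label{Lc}
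\end{align}
\end{lem}

\begin{proof}
In this proof constants may depend on $\ep$. We write $\lesssim_*$ for an inequality which holds up to a factor $C_\ep(\lambda/h)^{C\ep}$, with $C$ independent of $\ep$. As $\ep$ is arbitrary, it suffices to prove the claims in this form.

On $Z$ we have $\Pi+\vr|\vu|v\lesssim\lambda^2p$, and \eqref{N1} gives
\begin{equation}\label{layer}
\int_{\Omega_h^*}(p+|\tS|)\dx\lesssim Xh^\sigma.
\end{equation}
If $\lambda\leq h^{-\ep}$, this implies all three estimates for any $c\leq\sigma-\zeta$. Assume from now on that $\lambda>h^{-\ep}$.

\smallskip
\noindent{\bf Step 1. Size of the level set.} Let $v_\lambda=(v-\lambda/2)_+$. Then $\intB{v_\lambda^2}\lesssim e^{-\lambda/2}\lesssim h$. Integration along the normals to $\partial\Omega$ gives, for $H\geq h$,
$$
\int_{\{\dist(\cdot,\partial\Omega)<H\}}v_\lambda^2\dx\lesssim H\intB{v_\lambda^2}+H^2\|v_\lambda\|_{W^{1,2}(\R^3)}^2\lesssim H^2.
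$$
Taking $H=Ch$, and using also $\|v\|_6\lesssim1$, we obtain
\begin{equation}\label{size}
|Z|\lesssim\min\{h^2\lambda^{-2},\lambda^{-6}\}.
\end{equation}
Let $K_Q\subset Z\cap Q$ be arbitrary compact sets. We bound $\Capa K_Q$ by means of the function $2\eta_Qv_\lambda/\lambda$. Taking $H=C\ell$ above, we get
\begin{equation}\label{caps}
\sum_Q\Capa K_Q\lesssim\lambda^{-2}\sum_Q\int_{Q^*}\big(|\nabla v|^2+\ell^{-2}v_\lambda^2\big)\dx\lesssim\lambda^{-2}.
\end{equation}

\smallskip
\noindent{\bf Step 2. Sorting the cubes.} Take any $j$ distinct cubes, and form a set $A$ by choosing one point of $\Omega_h$ in each. On the corresponding sets $Q^*\cap\Omega_h^*$ we have $w_A\lesssim h$, and these sets have bounded overlap. Lemma \ref{normal} and the identity $\alpha+b-2=\zeta-b$ show that, with sums over these $j$ cubes,
\begin{equation}\label{jcubes}
\sum\int_{Q\cap\Omega_h}p\dx\lesssim j^{1/2}Xh^\alpha,\qquad \sum F_Q\leq j^{1/2}F,\qquad F:=C_*Xh^{\zeta-b},
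\end{equation}
for a fixed constant $C_*$. In particular $F_Q\leq F$ for every $Q$.

For $\tau\in\{1,\frac12,\dots,2h^2\}$, let the class $\tau$ consist of the cubes with $\tau F/2<F_Q\leq\tau F$. Let the class $\tau=h^2$ consist of the remaining cubes, for which $F_Q\leq h^2F$. Denote by $Z_\tau$ the part of $Z$ lying in the cubes of class $\tau$. There are $O(\log\frac1h)$ classes, so it suffices to prove the three estimates for each $Z_\tau$.

By \eqref{jcubes}, a class $\tau>h^2$ contains at most $4\tau^{-2}$ cubes. Hence
$$
\int_{Z_\tau}p\dx\lesssim Xh^\alpha/\tau.
$$
For $\tau=h^2$ this bound is trivial. Put $\chi=\tau h^{-b}\lambda^{-2}$. H\"older's inequality, $\vr^\gamma\leq p$, $X\geq1$ and \eqref{size} give
\begin{equation}\label{mass}
\lambda^2\int_{Z_\tau}\vr\dx\lesssim X\Big(\frac{h^\alpha\lambda^2}\tau\Big)^{1/\gamma}h^{2-2/\gamma}=Xh^\zeta\Big(\frac{h^{c_1}}\chi\Big)^{1/\gamma}.
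\end{equation}

\smallskip
\noindent{\bf Step 3. The capacity bound.} Apply Lemma \ref{cube} with $t=(h/\lambda)^{3/c_0}$ to compact sets $K_Q\subset Z\cap Q$, where $Q$ runs over the class $\tau$. Let $V_Q$ be the potentials. By \eqref{caps},
$$
\sum F_Q\Capa K_Q\lesssim\tau F\lambda^{-2}\lesssim Xh^\zeta\chi.
$$
The sum of the terms with $|\tS|V_Q$ is at most $CXh^\sigma$, by \eqref{layer} and $V_Q\leq1$. By \eqref{Sq}, \eqref{Vq} and \eqref{caps}, it is also at most
$$
C\|\tS\|_q\Big(\sum(\Capa K_Q)^3\Big)^{1/q'}\lesssim X\lambda^{-6/q'}=X\lambda^{-\xi}.
$$
The union of the exceptional sets $K_Q'$ has measure at most $Ct^2$. By \eqref{pZ}, the integral of $\Pi\lesssim\lambda^2p$ over it is at most $CXh^6\lambda^{-4}\lesssim Xh^\zeta\chi$. Exhausting the sets $Z\cap Q$ by compact sets, we arrive at
\begin{equation}\label{cap}
\int_{Z_\tau}\Pi\dx\lesssim_*X\big(h^\zeta\chi+\min\{h^\sigma,\lambda^{-\xi}\}\big).
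\end{equation}
Since $\tau\leq1$, this proves \eqref{La}.

\smallskip
\noindent{\bf Step 4. Combining the bounds.} Let $\chi_*=h^{c_1/(\gamma+1)}$. If $\chi\leq\chi_*$, estimate \eqref{Lb} follows from \eqref{cap}. If $\chi>\chi_*$, the right-hand side of \eqref{mass} is at most $Xh^\zeta\chi_*$. This controls $\vr|\vu|^2$, and \eqref{layer} controls $p$. So \eqref{Lb} holds in both cases.

To prove \eqref{Lc}, suppose first that $h^\zeta\chi$ is the larger of the two terms in \eqref{cap}. We have
$$
\int_{Z_\tau}\vr|\vu|v\dx\lesssim\min\Big\{\lambda^2\int_{Z_\tau}\vr\dx,\ \Big(\lambda^2\int_{Z_\tau}\vr\dx\int_{Z_\tau}\Pi\dx\Big)^{1/2}\Big\}\lesssim_*Xh^\zeta\chi_*.
$$
Here the first expression is used for $\chi>\chi_*$. The second is used for $\chi\leq\chi_*$, when $h^{c_1/\gamma}\chi^{1-1/\gamma}\leq\chi_*^2$. On the other hand, $\vr|\vu|v\lesssim\lambda\Pi$ on $Z$, so the same integral is $\lesssim_*X(h\lambda)^{-1}$. A geometric mean of the two bounds, with a small weight on the second, gives \eqref{Lc}.

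Suppose now that the other term in \eqref{cap} is the larger one. We use $\vr|\vu|\leq\Pi^{(\gamma+1)/(2\gamma)}$, H\"older's inequality and $|Z|\lesssim\lambda^{-6}$. For $\theta\in(0,1)$ this yields
$$
\int_{Z_\tau}\vr|\vu|v\dx\lesssim_*X\lambda\big(h^{\sigma\theta}\lambda^{-\xi(1-\theta)}\big)^{\frac{\gamma+1}{2\gamma}}\lambda^{-\frac{3(\gamma-1)}\gamma}.
$$
At $\theta=0$ the exponent of $\lambda$ equals $\frac1\gamma\big(3-2\gamma-\frac\xi2(\gamma+1)\big)$, which is negative by \eqref{xi}. A small $\theta>0$ therefore gives \eqref{Lc}.
\end{proof}

\begin{prop}\label{final}
Let $\gamma\geq1$ and $m>m_1(\gamma)$. There are $r>1$ and $c>0$ such that
$$
X+\|\Pi\|_r+\intO{\vr|\vu|v^{1+c}}\lesssim1.
$$
If $m>1$, then $\Pi v$ is bounded in $L^r_{\rm loc}(\Omega)$. If $\gamma>1$ and $m>m_2(\gamma)$, then $\Pi v$ is bounded in $L^r(\Omega)$.
\end{prop}

\begin{proof}
The positive number $c$ may decrease from line to line. By \eqref{La}, $\int_Z\Pi\dx\lesssim_*Xh^{-1}\lambda^{-\xi}$. A geometric mean with \eqref{Lb} gives $\int_Z\Pi\dx\lesssim Xh^\zeta(h/\lambda)^c$. We sum this estimate and \eqref{Lc} over all $h$ and $\lambda$, and obtain
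\begin{equation}\label{sum}
\intO{d^{-\zeta}\,\Pi\,(v/d)^c}+\intO{\vr|\vu|v^{1+c}}\lesssim X.
\end{equation}

Let $R,R'>1$. On $\{v/d<R\}$ we have $v<R$ and $d>1/R$, so $d^{-\zeta}\Pi\lesssim R^3p$ there. On $\{\vr<R'\}$ we have $p\leq C(R')(1+\vt)$. The set $\{\vr\geq R'\}$ has measure at most $M/R'$. Thus \eqref{sum} and \eqref{pZ} give
$$
X\leq\Theta+\intO{d^{-\zeta}\Pi}\leq CX\big(R^{-c}+R^3(M/R')^{c_0}\big)+C(R,R')\,\Theta.
$$
Choosing first $R$ and then $R'$ large, we get $X\lesssim\Theta$. By \eqref{Theta}, $\Theta\lesssim1+(MX)^{1/2}$. Hence $X\lesssim1$.

Now \eqref{pZ} shows that $p$ is bounded in $L^{r_1}(\Omega)$ for some $r_1>1$. Choose $\theta\in(0,1)$ and then $r>1$ so that $2(r-1+\theta)\leq c(1-\theta)$ and $r-1+\theta\leq r_1\theta$. Since $\Pi\leq pv^2$, we have
$$
\Pi^r\leq(\Pi v^c)^{1-\theta}p^{r-1+\theta}.
$$
H\"older's inequality and \eqref{sum} then bound $\Pi$ in $L^r(\Omega)$.

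If $m>1$, then $\xi>1$, and \eqref{La} shows that $\Pi v^{1+c}$ is bounded in $L^1(\Omega_h)$ for each fixed $h$. If $\gamma>1$ and $m>m_2(\gamma)$, we also have $\zeta>\frac b2$. By \eqref{La} and \eqref{Lb}, for $0<\theta<\frac12$,
\begin{align*}
\int_Z\Pi v\dx&\lesssim_*\min\{\lambda h^\zeta,h^{\zeta-b}\lambda^{-1}\}+\min\{\lambda h^\sigma,\lambda^{1-\xi}\}\\
&\leq h^{\zeta-\frac b2-\theta b}\lambda^{-2\theta}+h^{\sigma\theta}\lambda^{\theta-(\xi-1)(1-\theta)}.
\end{align*}
For small $\theta$ this gives $\int_Z\Pi v\dx\lesssim(h/\lambda)^c$. So $\Pi v^{1+c}$ is bounded in $L^1(\Omega)$. In both cases we conclude by interpolation with the bound on $\|\Pi\|_r$, after decreasing $r$.
\end{proof}

\section{Limit passage $\delta\to0$}

We now attach the index $\delta$ to the approximate solutions, and pass to subsequences without further mention. The following consequence of Egorov's theorem is used repeatedly.
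\begin{itemize}
\item[(E)] If $f_\delta\to f$ a.e.\ with $f$ finite, $g_\delta\rightharpoonup g$ in $L^1$, and $f_\delta g_\delta$ is equi-integrable, then $f_\delta g_\delta\rightharpoonup fg$ in $L^1$.
\end{itemize}

\subsection{Limit passage based on a priori estimates}

By Lemma \ref{basic} and Proposition \ref{final}, the functions $\vu_\delta$, $\vec Y_\delta$, $\log\vt_\delta$ and $\vt_\delta^{m/2}$ converge weakly in $W^{1,2}(\Omega)$ and a.e.\ in $\Omega$. The limit temperature $\vt$ is positive and finite a.e. The sequence $\vt_\delta$ is bounded in $L^{3m}(\Omega)$ and in $L^{2m}(\partial\Omega)$, and converges to $\vt$ in $L^1(\partial\Omega)$. Furthermore, $\vr_\delta\rightharpoonup\vr$ and $p_\delta\rightharpoonup\Ov p$ in $L^r(\Omega)$, so $\intO\vr=M$. By (E),
$$
\vr_\delta\vu_\delta\rightharpoonup\vr\vu,\qquad \vr_\delta\vu_\delta\otimes\vu_\delta\rightharpoonup\vr\vu\otimes\vu,\qquad \tS_\delta\rightharpoonup\tS
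$$
in $L^r(\Omega)$ for some $r>1$. Hence \eqref{cont} holds, and \eqref{mom} holds with $\Ov p$ in place of $\pi$.

Next we remove the artificial terms which involve the temperature. Lemma \ref{basic} gives $\delta\|\vt_\delta^{B/2}\|_{1,2}^2\lesssim1$, and so
$$
\delta\|\vt_\delta\|_{3B}^B+\delta\|\vt_\delta\|_{2B,\partial\Omega}^B\lesssim1.
$$
Interpolation with $L^{3m}(\Omega)$ and $L^1(\partial\Omega)$ yields
\begin{equation}\label{dth}
\delta\intO{\vt_\delta^t}\to0\quad\text{for }0\leq t<B+2m,\qquad \delta\intB{\vt_\delta^B}\to0.
\end{equation}
Moreover, $\delta\intO{\vt_\delta^{-1}}\lesssim(\delta\mathcal E)^{1/2}\to0$, and
$$
\delta\intO{(\vt_\delta^{B-2}+\vt_\delta^{-3})|\nabla\vt_\delta|^2}\lesssim1.
$$
By the Cauchy--Schwarz inequality and \eqref{dth} with $t=B$, we have $(\kappa_\delta-\kappa)\nabla\vt_\delta/\vt_\delta\to\vc0$ in $L^1(\Omega)$. If $m>1$, we may take $t=B+2$, and then also $(\kappa_\delta-\kappa)\nabla\vt_\delta\to\vc0$ in $L^1(\Omega)$. Taking $\psi=1$ in \eqref{ened}, we now obtain \eqref{glob}.

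\subsection{Strong convergence of the density}

Consider the Young measure generated by $(\vr_\delta,\Div\vu_\delta)$; see \cite{Ba}. We denote its variables by $(z,y)$. The mean, covariance and variance with respect to it at a point of $\Omega$ are written $\av\cdot$, $\Cov$ and $\Var$. Thus $\av z=\vr$, $\av y=\Div\vu$ and $D:=\av{y^2}\in L^1(\Omega)$.

Let $T\in C^1([0,\infty))$ be concave, with $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. Put $T_k(z)=kT(z/k)$ and $\widetilde\mu=\frac43\mu(\vt)+\nu(\vt)$.

\smallskip
\noindent{\bf Step 1. Effective viscous flux identity.} Let
$$
\vphi_\delta=\nabla\Delta^{-1}\big(1_\Omega T_k(\vr_\delta)\big),\qquad \vphi=\nabla\Delta^{-1}\big(1_\Omega\av{T_k}\big).
$$
Then $\vphi_\delta\to\vphi$ uniformly in $\Omega$ and weakly in $W^{1,t}(\Omega)$ for all $t<\infty$. For $\eta\in C_0^\infty(\Omega)$, test the approximate momentum equation by $\eta\vphi_\delta$ and the limit equation by $\eta\vphi$. Comparing the results, we find
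\begin{equation}\label{flux0}
\lim_{\delta\to0}\intO{\eta\,(\tT_\delta-\tS_\delta):\nabla\vphi_\delta}=\intO{\eta\,(\vr\vu\otimes\vu+\Ov p\,\tI-\tS):\nabla\vphi}.
\end{equation}
By the continuity equation, $\vr_\delta\vu_\delta\cdot\nabla\varphi_\delta^i=\Div(\varphi_\delta^i\vr_\delta\vu_\delta)$. This sequence is bounded in some $L^t$ with $t>1$, so it converges weakly to $\Div(\varphi^i\vr\vu)=\vr\vu\cdot\nabla\varphi^i$. Multiplying by $u_\delta^i$ and using (E), we see that the convective terms in \eqref{flux0} cancel.

Since $\nabla\vphi_\delta$ is symmetric, we have, with summation over $i$ and $j$,
$$
\tS_\delta:\nabla\vphi_\delta=\big(\tfrac43\mu(\vt_\delta)+\nu(\vt_\delta)\big)T_k(\vr_\delta)\Div\vu_\delta+2\mu(\vt_\delta)\,\partial_j\big(u_\delta^i\partial_i\varphi_\delta^j-u_\delta^j\Div\vphi_\delta\big).
$$
The last derivative equals $\partial_ju_\delta^i\partial_i\varphi_\delta^j-\Div\vu_\delta\Div\vphi_\delta$, so it is bounded in $L^t$ for $t<2$. It converges weakly to the same expression in $\vu$ and $\vphi$, because $\vu_\delta\to\vu$ in $L^2$. By (E), these terms cancel in \eqref{flux0} as well.

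Finally, $p_\delta$ is equi-integrable. As a function of density and temperature, it converges locally uniformly to $1+z^\gamma+z\vt$. Hence \eqref{flux0} becomes
\begin{equation}\label{flux}
\Cov\big(z^\gamma+\vt z,\,T_k(z)\big)=\widetilde\mu\,\Cov\big(y,T_k(z)\big)\qquad\text{a.e.\ in }\Omega.
\end{equation}

\smallskip
\noindent{\bf Step 2. Renormalized continuity equation.} Let $V_k=\Var T_k(z)$. A covariance is one half of the double integral of the product of increments. The function $T_k$ is non-decreasing and $1$-Lipschitz, and $|z^\gamma-z'^\gamma|\geq|z-z'|-1$. Therefore
\begin{equation}\label{cov}
\Cov(z,T_k)\geq V_k,\qquad \Cov(z^\gamma,T_k)\geq\max\{0,V_k-V_k^{1/2}\}.
\end{equation}
Now \eqref{flux} and \eqref{visc} give
$$
(1+\vt)V_k\leq V_k^{1/2}+C(1+\vt)(V_kD)^{1/2}.
$$
By this and Fatou's lemma,
\begin{equation}\label{var}
V_k\leq C(1+D),\qquad \Var z\leq C(1+D)\in L^1(\Omega).
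\end{equation}
In particular, $\av{z^2}<\infty$ a.e.

The limit of \eqref{ren} with $\Gamma=T_k$ reads
$$
\Div\big(\av{T_k}\vu\big)=r_k:=\av{(T_k-zT_k')\,y}
$$
in $\R^3$, with all functions extended by zero. As $\av{T_k}$ is bounded, the regularization lemma of DiPerna and Lions \cite{DL} gives
\begin{equation}\label{renk}
\Div\big(\Gamma(\av{T_k})\vu\big)+\big(\av{T_k}\Gamma'(\av{T_k})-\Gamma(\av{T_k})\big)\Div\vu=\Gamma'(\av{T_k})\,r_k.
\end{equation}
We have
$$
|r_k|\leq\av{T_k^2\,1_{\{z>k\}}}^{1/2}D^{1/2},
$$
which tends to zero a.e.\ as $k\to\infty$, because $\av{z^2}<\infty$. Where $\Gamma'(\av{T_k})\neq0$, the mean $\av{T_k}$ is bounded by a constant depending only on $\Gamma$. There $\av{T_k^2}=\av{T_k}^2+V_k\leq C(1+D)$ by \eqref{var}. So the right-hand side of \eqref{renk} tends to zero in $L^1$ by dominated convergence. Since $\av{T_k}\to\vr$ a.e., the pair $(\vr,\vu)$ satisfies \eqref{ren}.

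\smallskip
\noindent{\bf Step 3. Strong convergence.} For $0<\ep<1$ put
$$
\Gamma(z)=-z\int_z^\infty(T_k(t)-\ep)_+\,t^{-2}\,{\rm d}t.
$$
This function is allowed in \eqref{ren}, and $z\Gamma'-\Gamma=(T_k-\ep)_+$. Integrating \eqref{ren} and letting $\ep\to0$, we get
$$
\intO{T_k(\vr)\Div\vu}=0.
$$
The same holds for $(\vr_\delta,\vu_\delta)$, and so $\intO{\av{T_k\,y}}=0$. By \eqref{flux} and \eqref{cov},
$$
\intO{\frac{\vt}{\widetilde\mu}V_k}\leq\intO{\Cov(y,T_k)}=\intO{\big(T_k(\vr)-\av{T_k}\big)\Div\vu}.
$$
The difference $T_k(\vr)-\av{T_k}$ tends to zero a.e., and it is dominated by $(\Var z)^{1/2}\in L^2(\Omega)$. Hence the right-hand side tends to zero as $k\to\infty$. Since $\vt>0$, Fatou's lemma gives $\Var z=0$ a.e. Thus $\vr_\delta\to\vr$ a.e.\ in $\Omega$.

It follows that $\Ov p=1+\pi$, so \eqref{mom} holds. By Proposition \ref{final} and Fatou's lemma, the limit quadruple is admissible.

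\subsection{Species, entropy and total energy}

\noindent{\bf Species equations.} By \eqref{FD} and $a<3m$, the fluxes $\vF_{k,\delta}$ are bounded in some $L^t(\Omega)$, $t>1$. By (E) they converge weakly to $\vF_k$. The rates $\omega_k$ are bounded and converge a.e. This gives \eqref{spec}.

\smallskip
\noindent{\bf Entropy inequality.} The convective flux $\vr_\delta s_\delta\vu_\delta$ converges a.e., and we claim that it is equi-integrable. Indeed, $\vr_\delta|\vu_\delta|$ is bounded in $L^r(\Omega)$, and the positive parts of $\log\vr_\delta$ and $\log\vt_\delta$ are bounded in every $L^t(\Omega)$, $t<\infty$. The functions $Y\log Y$ and $\vr\log\vr$ are bounded on $[0,1]$. The negative part of $\log\vt_\delta$ is handled by the bound on $\vr_\delta|\vu_\delta|v_\delta^{1+c}$ in Proposition \ref{final}.

By \eqref{FD}, \eqref{kap} and Lemma \ref{basic}, the sequences
$$
\kappa(\vt_\delta)\nabla\log\vt_\delta,\qquad \vF_{k,\delta}\log\vt_\delta,\qquad \vF_{k,\delta}\log Y_{k,\delta}
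$$
are bounded in some $L^t(\Omega)$, $t>1$. Their weak limits are identified by (E), except for the last one on $\{Y_k=0\}$. On that set it tends to zero in $L^1$, because of the factor $Y_{k,\delta}^{1/2}$ supplied by \eqref{FD}. Thus $\vc J_\delta\rightharpoonup\vc J$ in $L^1(\Omega)$.

On the left-hand side of \eqref{entd} we drop the non-negative artificial terms. The viscous and thermal parts of $\Sigma$ are non-negative quadratic forms in $\nabla\vu_\delta$ and $\nabla\log\vt_\delta$, with coefficients converging a.e. They are therefore weakly lower semicontinuous. Fatou's lemma applies to $\mathcal R$ and to the boundary term with $\vt_0/\vt_\delta$.

For $\mathcal D$ we use that, for arbitrary bounded measurable vector fields $\vc z_k$,
$$
\mathcal D_\delta\geq\sum_{k,l}C_{kl}(\vt_\delta,\vec Y_\delta)\big(2\,\vc z_k\cdot\nabla Y_{l,\delta}-Y_{l,\delta}\,\vc z_k\cdot\vc z_l\big).
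$$
Let $\vc z_k=\nabla Y_k/Y_k$ on $\{Y_k>0\}$ and $\vc z_k=\vc0$ elsewhere. Restrict to a set on which these fields are bounded and the coefficients converge uniformly to bounded limits. There the right-hand side converges weakly to $\mathcal D$. Such sets exhaust $\Omega$ up to a null set, so
$$
\intO{\mathcal D\psi}\leq\liminf_{\delta\to0}\intO{\mathcal D_\delta\psi}\qquad\text{for }\psi\geq0.
$$
Together with \eqref{dth}, this proves \eqref{ent} and part (i) of Theorem \ref{main}.

\smallskip
\noindent{\bf Total energy balance.} Let $m>1$ and $a<3m-2$. Then $\tS_\delta\vu_\delta$, $\kappa(\vt_\delta)\nabla\vt_\delta$ and $\vt_\delta\vF_{k,\delta}$ are bounded in some $L^t(\Omega)$, $t>1$. Indeed, the three conditions needed are
$$
\frac1{3m}+\frac12+\frac16<1,\qquad m+2<3m,\qquad a+2<3m.
$$
By (E), these terms converge weakly to the expected limits. The artificial heat flux and the artificial source and boundary terms were treated in Section 5.1.

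It remains to consider the convective part of $\vc W_\delta$. If $\gamma>1$, it is bounded pointwise by $C\Pi_\delta v_\delta$, and it converges a.e.\ to $(\frac12\vr|\vu|^2+\vr e+\pi)\vu$. By Proposition \ref{final} and Vitali's theorem, the convergence holds in $L^1_{\rm loc}(\Omega)$. If $m>m_2(\gamma)$, it holds in $L^1(\Omega)$.

If $\gamma=1$, the continuity equation allows us to replace the cold part $\frac{1+\delta}\delta\vr_\delta^{1+\delta}\vu_\delta$ of the flux by
$$
(1+\delta)\,\frac{\vr_\delta^{1+\delta}-\vr_\delta}\delta\,\vu_\delta.
$$
This converges a.e.\ to $\vr\log\vr\,\vu$. It is bounded by $C\,\Pi_\delta v_\delta\log(1+\Pi_\delta v_\delta)$, so it converges in $L^1_{\rm loc}(\Omega)$. The limit differs from $(\vr e_c+\vr)\vu$ by $\vr\vu$, which does not contribute to \eqref{ene}.

We may therefore pass to the limit in \eqref{ened}, for $\psi\in C_0^\infty(\Omega)$ under the assumptions of (ii), and for $\psi\in C^\infty(\Ov\Omega)$ under those of (iii). Since $m_2\geq m_1$, part (i) applies in the latter case too. Theorem \ref{main} is proved. \qed

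\end{document}
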